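\documentclass[aps,prb,twocolumn,amssymb,amsmath]{revtex4}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\ts}{\tau_\mathrm{s}}
\newcommand{\trec}{\tau_\mathrm{r}}
\newcommand{\nimp}{n_\mathrm{i}}
\begin{document}
\title{Nonperturbative bounds on the electron spin lifetime in the impurity
band of n-doped semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spin relaxation in the impurity band is motionally narrowed when
the donor levels fluctuate, although the disorder is static and the evolution
is coherent. For Lorentzian fluctuations of half-width $\Gamma$, the
band-averaged relaxation rate is at most $2M/\hbar\Gamma$, where $M$ is the sum
of the squared spin-flip hopping amplitudes per donor. The bound holds for every
arrangement of the donors and to all orders in any time-reversal-invariant
spin-orbit coupling, and its constant is optimal. For Gaussian fluctuations of
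any width and Dresselhaus hopping of strength $\lambda$, the lifetime is at
least $\lambda^{-2+o(1)}$. We give $M$ in closed form for the spin-admixture and
Dresselhaus mechanisms and evaluate the bounds for GaAs.
\end{abstract}

\maketitle

%\section{Introduction}
%\label{sec:intro}

Electron spins in n-doped semiconductors live longest at donor densities near
the metal-insulator transition (MIT), where lifetimes of 100--200~ns have been
measured in GaAs \cite{kik-aws,dzh}. On the insulating side the relaxation is
attributed to the hyperfine interaction and to anisotropic exchange
\cite{dzh,kav}. Far on the metallic side it follows the D'yakonov-Perel
mechanism \cite{dya-per}. Between these regimes the electrons move coherently
through a random network of donor states, and no small parameter justifies a
kinetic equation.

Tamborenea, Weinmann, and Jalabert \cite{twj} approached this regime by adding
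impurity spin admixture (ISA) to the tight-binding model of Matsubara and
Toyozawa (MT) \cite{mat-toy}. Treating the spin rotations of successive hops as
independent, they estimated a rate proportional to $\nimp^{3/2}$, with $\nimp$
the donor density. Intronati \textit{et al.} \cite{int} then found that the
Dresselhaus coupling dominates and gives a rate proportional to $\nimp^{1/2}$.
The most developed treatment is the self-consistent diagrammatic theory of
Wellens and Jalabert \cite{wel-jal}, later extended to wurtzite crystals
\cite{wz}.

In all these works the lifetime is long because of motional narrowing, which
makes the rate quadratic in the spin-orbit coupling. This property is obtained
by assuming independent rotations, by selecting a class of diagrams, or by
extrapolating from simulations with a coupling enhanced about a hundredfold. It
is not automatic, since an electron in a static network revisits the same bonds
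without losing its phase. The elementary short-time bound protects the spin in
GaAs for only 0.1~ns. Interference is known to slow spin relaxation in the
weak-localization regime \cite{lyu-kac,bel}, but that expansion is not
controlled near the MIT. Recent rigorous work on quantum diffusion \cite{qd}
concerns spinless electrons on a weakly disordered lattice.

In this work we prove motional narrowing in the impurity band. We need one
ingredient that the MT model omits, namely independent fluctuations of the donor
levels, which may be arbitrarily weak. For Lorentzian fluctuations we obtain the
comparison inequality (\ref{eq:main}) and the optimal bounds (\ref{eq:rateE})
and (\ref{eq:rate}). For Gaussian fluctuations we obtain
Eq.~(\ref{eq:gauss}). None of these results depends on whether the states are
extended or localized. The method builds on Lloyd's average of the one-particle
Green function \cite{llo}, on the description of absorption by fictitious leads
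\cite{but,bro-bee}, and on the equivalence between a single-channel probe and a
phase average \cite{pil}. The new step is an inequality for the spin-flip
probability, Eq.~(\ref{eq:d}), which follows from Kramers symmetry and can be
applied to all donors in succession.

%\section{Tight-binding model with fluctuating donor levels}
%\label{sec:model}

We consider noninteracting electrons on $N$ donors with one orbital each. The
$2\times2$ spin blocks of the Hamiltonian are
\begin{equation}\label{eq:H}
H_{mm'}=\epsilon_m\delta_{mm'}+t_{mm'}
+i\,\mathbf{c}_{mm'}\cdot\boldsymbol{\sigma},
\end{equation}
with real $t_{mm'}=t_{m'm}$ and real $\mathbf{c}_{mm'}=-\mathbf{c}_{m'm}$. This
is the most general form allowed by time reversal. Equivalently, $H$ is
Hermitian and self-dual, $H^R=H$, where $X^R=\sigma_yX^T\sigma_y$. Duality
reverses the order of products and changes the sign of $\boldsymbol{\sigma}$, so
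a self-dual $2\times2$ matrix is a scalar.

In the MT model $t_{mm'}=-V_0(1+r/a)e^{-r/a}$ for distinct donors at distance
$r$, where $a$ is the effective Bohr radius and $V_0$ is twice the binding
energy. The models of Refs.~\onlinecite{twj,int,wel-jal,wz} correspond to
$\epsilon_m=0$ and to particular choices of $\mathbf{c}_{mm'}$. We leave the
amplitudes arbitrary for now and define
\begin{equation}\label{eq:M}
M=\frac1N\sum_{m,m'}\left[(c^x_{mm'})^2+(c^y_{mm'})^2\right]
=\frac{\|[\sigma_z,H]\|^2}{8N},
\end{equation}
with $\|X\|^2=\Tr X^\dagger X$. Angular brackets will denote the average over
the levels $\epsilon_m$. When the positions are random, all traces are also
averaged over them and $N$ stands for the mean number of donors.

We define the lifetime as in optical orientation \cite{mei-zak}, without
assuming an exponential decay. Spin-up electrons of energy $E$ are injected
incoherently on all donors and removed at a rate $1/\trec=2\eta/\hbar$. The
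stationary density matrix is proportional to $G(1+\sigma_z)G^\dagger$, with
$G=(E+i\eta-H)^{-1}$. Time reversal gives $\Tr\sigma_zGG^\dagger=0$, so the
polarization is
\begin{equation}\label{eq:pol}
\mathcal{P}=\frac{\langle\Tr\sigma_zG\sigma_zG^\dagger\rangle}
{\langle\Tr GG^\dagger\rangle}\equiv\frac{1}{1+\trec/\ts}.
\end{equation}
It follows that $\hbar/(\ts+\trec)=f/\nu$, where
\begin{equation}\label{eq:f}
f(E,\eta)=\frac{\eta^2\langle\|[\sigma_z,G]\|^2\rangle}{2\pi N},\quad
\nu(E,\eta)=\frac{\eta\langle\|G\|^2\rangle}{2\pi N}.
\end{equation}
Here $\nu$ is the broadened density of states, normalized to unity. The ratio
$f/\hbar\nu$ is the relaxation rate whenever $\trec\ll\ts$.

Let $\omega_{jk}$ be the differences between eigenvalues of $H$ and
$\sigma_{jk}$ the matrix elements of $\sigma_z$ between its eigenstates. Since
$[\sigma_z,G]=G[\sigma_z,H]G$, the energy integral of $f$ is a convolution of
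two Lorentzians,
\begin{equation}\label{eq:fint}
\int dE\,f=\frac{\eta}{N}\Big\langle\sum_{j,k}
\frac{|\sigma_{jk}|^2\,\omega_{jk}^2}{\omega_{jk}^2+4\eta^2}\Big\rangle .
\end{equation}
The same identity and Eq.~(\ref{eq:M}) give the elementary bounds
\begin{equation}\label{eq:elem}
f\le\frac{4M}{\pi\eta^2},\qquad \int dE\,f\le\frac{2M}{\eta}.
\end{equation}
They diverge at long times, $\eta\to0$. Our task is to replace them by bounds
that are uniform in $\eta$.

%\section{Spin relaxation time: comparison inequality}
%\label{sec:lorentz}

We first determine how the spin-flip probability depends on a single donor. Give
each donor its own width $y_m>0$, let $Y=\mathrm{diag}(y_m)$, and set
\begin{equation}
G=(E-H+iY)^{-1},\quad S=1-2iY^{1/2}GY^{1/2}.
\end{equation}
The identities $G-G^\dagger=-2iGYG^\dagger=-2iG^\dagger YG$ show that $S$ is
unitary. It is the scattering matrix of the sample with one lead per donor, and
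\begin{equation}
F=\|[\sigma_z,S]\|^2
\end{equation}
is four times the total spin-flip transmission. When all $y_m=\eta$ we have
$f=\langle F\rangle/8\pi N$.

Single out one donor, with level $\epsilon$ and width $y$. Primes denote the
system without it, and $h$ is the column of $2\times2$ blocks that couples it to
the other donors. If $h=0$, then $F=F'$. Otherwise, the self-energy
$h^\dagger G'h$ is self-dual and therefore equal to a scalar $\xi-i\kappa$, with
\begin{equation}\label{eq:kappa}
\kappa=h^\dagger G'^\dagger Y'G'h=h^\dagger G'Y'G'^\dagger h>0 .
\end{equation}
The diagonal block of $G$ at this donor is also a scalar, $g$. Absorbing any
$t_{mm}$ into $\xi$, we write
\begin{equation}\label{eq:g}
g=\frac{1}{E-\epsilon-\xi+i(y+\kappa)},\qquad \zeta=1-2i\kappa g,
\end{equation}
so that $1-|\zeta|^2=4y\kappa|g|^2$.

The two-column matrices
\begin{equation}
U=\kappa^{-1/2}Y'^{1/2}G'h,\quad W=\kappa^{-1/2}Y'^{1/2}G'^\dagger h
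\end{equation}
satisfy $U^\dagger U=W^\dagger W=1$ by Eq.~(\ref{eq:kappa}). The identity for
$G'-G'^\dagger$ gives $S'W=U$, and time reversal gives $W^\dagger=U^R$. Hence
$D=S'-UW^\dagger=S'(1-WW^\dagger)$ is a contraction with $DW=0$ and
$U^\dagger D=0$. Block inversion yields
\begin{equation}\label{eq:blocks}
S=\begin{pmatrix}
1-2iyg & -2i\sqrt{y\kappa}\,g\,W^\dagger\\[2pt]
-2i\sqrt{y\kappa}\,g\,U & D+\zeta\,UW^\dagger
\end{pmatrix},
\end{equation}
where $U$, $W$, and $D$ do not depend on $\epsilon$ or $y$.

Now expand $U^\dagger\sigma_zU$ in Pauli matrices and take its dual:
\begin{equation}
U^\dagger\sigma_zU=q+\mathbf{p}\cdot\boldsymbol{\sigma},\quad
W^\dagger\sigma_zW=-q+\mathbf{p}\cdot\boldsymbol{\sigma},
\end{equation}
with real $q$ and $\mathbf{p}$. Multiplying out the squared norms gives
\begin{align}
\varphi&\equiv\|\sigma_zU-U\sigma_z\|^2=\|\sigma_zW-W\sigma_z\|^2\nonumber\\
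&=4(1-p_z),\\
\varphi_1&\equiv\|[\sigma_z,UW^\dagger]\|^2=4(1-|\mathbf{p}|^2+q^2).
\end{align}
The upper left block of Eq.~(\ref{eq:blocks}) does not contribute to $F$. The
off-diagonal blocks contribute $2\varphi(1-|\zeta|^2)$. The last block
contributes
$\|[\sigma_z,D]\|^2+2\,\mathrm{Re}(\beta\zeta)+\varphi_1|\zeta|^2$, where
\begin{align}
\beta&=\Tr\left([\sigma_z,D]^\dagger[\sigma_z,UW^\dagger]\right)\nonumber\\
&=-2\Tr\left[(\sigma_zW-W\sigma_z)^\dagger D^\dagger
(\sigma_zU-U\sigma_z)\right].
\label{eq:beta}
\end{align}
At $\zeta=1$ these terms add up to $F'$. We thus obtain the exact relation
\begin{equation}\label{eq:F}
F=F'+2\,\mathrm{Re}[\beta(\zeta-1)]+d\,(1-|\zeta|^2),
\end{equation}
with $d=2\varphi-\varphi_1$.

The decisive fact is that
\begin{equation}\label{eq:d}
d=4\left(|\hat{\mathbf{z}}-\mathbf{p}|^2-q^2\right)\ge0 .
\end{equation}
The term $-q^2$ describes the conversion of spin into charge and has the
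unfavorable sign. However, $U$ is an isometry, so the eigenvalues
$q\pm|\mathbf{p}|$ of $U^\dagger\sigma_zU$ lie in $[-1,1]$. Therefore
$|q|\le1-|\mathbf{p}|\le|\hat{\mathbf{z}}-\mathbf{p}|$, which proves
Eq.~(\ref{eq:d}). We will also use $d\le2\varphi$ and $|\beta|\le2\varphi$, the
latter being a consequence of Eq.~(\ref{eq:beta}).

Let us add to $\epsilon$ a random shift with the Lorentzian density
$\Gamma/[\pi(x^2+\Gamma^2)]$. As a function of $\epsilon$, $\zeta$ is bounded
and analytic in the lower half-plane. Its average is therefore $\zeta$ evaluated
at width $y+\Gamma$. Equations (\ref{eq:F}) and (\ref{eq:d}) give
\begin{align}
\langle F\rangle&=F\big|_{y\to y+\Gamma}
-d\left(\langle|\zeta|^2\rangle-|\langle\zeta\rangle|^2\right)\nonumber\\
&\le F\big|_{y\to y+\Gamma}.
\label{eq:step}
\end{align}
This holds whatever the levels and widths of the other donors. If the
$\epsilon_m$ are independent Lorentzian variables, we can start from $y_m=\eta$
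and apply Eq.~(\ref{eq:step}) to each donor in turn. The result is
\begin{equation}\label{eq:main}
f(E,\eta)\le f_0(E,\eta+\Gamma),
\end{equation}
where the subscript 0 refers to the same hopping Hamiltonian with
$\epsilon_m=0$. The density of states obeys Lloyd's identity
$\nu(E,\eta)=\nu_0(E,\eta+\Gamma)$ \cite{llo}.

Equation (\ref{eq:main}) bounds the rate at arbitrarily long times by the rate
that the model without level fluctuations shows over a time shorter than
$\hbar/2\Gamma$. Inserting Eq.~(\ref{eq:elem}) on its right-hand side, we find,
for every $\trec$,
\begin{align}
\frac{1}{\ts+\trec}&\le\frac{4M}{\pi\hbar\,\nu\,\Gamma^2},\label{eq:rateE}\\
\int dE\,\frac{\nu}{\ts+\trec}&\le\frac{2M}{\hbar\Gamma}\equiv\frac1{\tau_0}.
\label{eq:rate}
\end{align}
The first bound applies at each energy, in particular at the Fermi level. The
second is the band average. Any further spin-independent potential can be
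included in $t_{mm}$ without changing these two bounds, provided that it is
independent of the Lorentzian part.

The bound can also be stated in real time. An electron placed with spin up on a
randomly chosen donor has the mean polarization
\begin{equation}
P(t)=\frac{1}{2N}\Big\langle\sum_{j,k}|\sigma_{jk}|^2
\cos\frac{\omega_{jk}t}{\hbar}\Big\rangle .
\end{equation}
We use $1-\cos x\le6x^2/(x^2+12)$, which is equivalent to
$\sin^{-2}u\ge u^{-2}+1/3$. The latter follows from the positive coefficients of
the Laurent series for $|u|\le\pi/2$, and its right-hand side is below 1 for
larger $|u|$. Comparing with Eq.~(\ref{eq:fint}) at $\eta=\sqrt3\hbar/t$ gives,
for all $t>0$,
\begin{equation}\label{eq:time}
1-P(t)\le\frac{\sqrt3\,t}{\hbar}\int dE\,f\le\sqrt3\,\frac{t}{\tau_0}.
\end{equation}
The guaranteed lifetime thus grows as $1/M$. The short-time bound
$1-P\le2Mt^2/\hbar^2$ gives only $1/\sqrt M$.

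The constants in Eqs.~(\ref{eq:rateE}) and (\ref{eq:rate}) cannot be lowered
within the class (\ref{eq:H}). To see this, take $t_{mm'}$ and the components of
$\mathbf{c}_{mm'}$, for $m<m'$, to be independent centered Gaussians of variance
$M/2N$. For $N\to\infty$ only noncrossing diagrams survive \cite{pas,bre-zee},
and a contraction around a matrix $X$ gives the scalar $(M/N)\Tr X$. The
self-energy then has imaginary part $-2\pi M\nu$, and the ladder corrections to
the traceless vertex $\sigma_z$ vanish. Per state, the numerator and denominator
of Eq.~(\ref{eq:pol}) are $\pi\nu/(\eta+2\pi M\nu)$ and $\pi\nu/\eta$. Hence
$\hbar/\ts=4\pi M\nu$ exactly. In the limit $M/\Gamma\ll\eta\ll\Gamma$ we have
$\trec\ll\ts$, $\nu(0)=1/\pi\Gamma$, and $\int dE\,\nu^2=1/2\pi\Gamma$. Then
Eq.~(\ref{eq:rateE}) at $E=0$ and Eq.~(\ref{eq:rate}) become equalities.

%\section{Spin relaxation time: Gaussian level fluctuations}
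%\label{sec:gauss}

We next show that the narrowing does not require Lorentzian tails. Let the
donors form a Poisson process of density $\nimp$ in a volume $\Omega$, and let
their levels be independent, with a Gaussian density $\rho$ of any variance
$\Delta^2>0$. Assume two-center amplitudes
$t_{mm'}=t(\mathbf{r}_m-\mathbf{r}_{m'})$ and
$\mathbf{c}_{mm'}=\lambda\,\mathbf{c}(\mathbf{r}_m-\mathbf{r}_{m'})$ for
$m\ne m'$, with $v=|t|+|\mathbf{c}|$ bounded and integrable. This covers the
Dresselhaus couplings of Refs.~\onlinecite{int,wel-jal,wz}. In units
$V_0=a=\hbar=1$, we prove that for every $\delta>0$ and all sufficiently small
$\lambda>0$,
\begin{equation}\label{eq:gauss}
f(E,\eta)\le\lambda^{2-\delta},\qquad 1-P(t)\le\sqrt3\,\lambda^{2-\delta}\,t .
\end{equation}
The threshold on $\lambda$ does not depend on $E$, $\eta$, $t$, or $\Omega$.
Below, $K$ denotes positive constants that depend only on $\nimp$, $\Delta$, and
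$v$.

The strategy is to raise the common width $y$ of all donors from $\eta$ to a
value $y_0$ at which Eq.~(\ref{eq:elem}) is useful, while deforming $\rho$
slightly. Let $\Lambda$ be the operator that multiplies the Fourier transform of
a function of $\epsilon$ by $|k|$, so that $e^{-\Gamma\Lambda}$ is convolution
with a Lorentzian. Fix a smooth cutoff $\chi$ that equals 1 on $[-1,1]$ and
vanishes outside $[-2,2]$. For $\eta\le y\le y_0$ set
\begin{equation}
\rho_y=\rho+(y-\eta)\psi,\qquad \psi=\chi(\epsilon/R)\,\Lambda\rho .
\end{equation}
With $\ell=\ln(1/\lambda)$, we choose $y_0=\lambda^{\delta/3}$ and
$R^2=\delta\Delta^2\ell/12$. On the support of $\psi$ we have
$\rho\ge\lambda^{\delta/6}/K$, while $|\psi|\le K$. Hence
$\rho/2\le\rho_y\le2\rho$ for small $\lambda$.

Let $\langle\cdots\rangle_y$ be the average over the Poisson process of
positions and levels with intensity $\nimp\rho_y(\epsilon)\,d^3r\,d\epsilon$,
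all widths being $y$. Define
$\tilde f(y)=\langle F\rangle_y/8\pi\nimp\Omega$, so that
$\tilde f(\eta)=f(E,\eta)$. At fixed $y$, $F$ and its derivatives are bounded by
polynomials in the number of donors, so the Poisson series can be differentiated
term by term. This gives the perturbation and Mecke formulas \cite{las-pen},
\begin{equation}\label{eq:flow}
\frac{d\tilde f}{dy}=\int_\Omega\frac{d^3r}{8\pi\Omega}
\Big\langle\int d\epsilon\,
\big(\psi\,F_1+\rho_y\,\partial_{y_1}F_1\big)\Big\rangle_y .
\end{equation}
Here $F_1$ is the change of $F$ on adding a donor at $\mathbf{r}$ with level
$\epsilon$ and width $y_1$, evaluated at $y_1=y$. By Eq.~(\ref{eq:F}),
\begin{equation}\label{eq:F1}
F_1=4\kappa\,\mathrm{Im}(\beta g)
-\frac{4d\,y_1\kappa}{y_1+\kappa}\,\mathrm{Im}\,g .
\end{equation}

The limit $\Gamma\to0$ of Eq.~(\ref{eq:step}) reads
$\partial_{y_1}F_1\ge-\Lambda F_1$. The inner integral in Eq.~(\ref{eq:flow}) is
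therefore at least $-\int d\epsilon\,e_yF_1$, where
\begin{equation}
e_y=\Lambda\rho_y-\psi=[1-\chi(\epsilon/R)]\Lambda\rho+(y-\eta)\Lambda\psi .
\end{equation}
Writing $g=-i\int_0^\infty dk\,e^{ik/g}$ bounds $|\int d\epsilon\,e_yg|$ by the
integral of the modulus of the Fourier transform of $e_y$. For any function $w$,
the Cauchy-Schwarz and Parseval relations bound such an integral by
$K(\int w^2\int w'^2)^{1/4}$. We apply this to the two terms of $e_y$. Since
$\Lambda\rho$ is smooth, with $j$th derivative $O(|\epsilon|^{-2-j})$, we find
\begin{equation}
\Big|\int d\epsilon\,e_y\,g\Big|\le K(R^{-2}+y_0)\le2KR^{-2}
\end{equation}
for small $\lambda$, uniformly in $\xi$ and $\kappa$. Equation (\ref{eq:F1}) and
$|\beta|,d\le2\varphi$ then give
\begin{equation}\label{eq:err}
\Big|\int d\epsilon\,e_yF_1\Big|\le\frac{K\kappa\varphi}{R^2}
=\frac{Ky}{R^2}\,\|\sigma_zGh_\mathbf{r}-Gh_\mathbf{r}\sigma_z\|^2 ,
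\end{equation}
where $h_\mathbf{r}$ couples the added donor to the sample. Here $G$ belongs to
the sample without the added donor, which has exactly the distribution that
defines $\tilde f$. This property of random positions closes the estimate.

The matrix in Eq.~(\ref{eq:err}) equals
$[\sigma_z,G]h_\mathbf{r}+G(\sigma_zh_\mathbf{r}-h_\mathbf{r}\sigma_z)$. The
$m$th blocks of $h_\mathbf{r}$ and of the last bracket have operator norms at
most $v(\mathbf{r}-\mathbf{r}_m)$ and $2\lambda v(\mathbf{r}-\mathbf{r}_m)$. Let
$\Pi_m$ project on donor $m$. The triangle inequality and
$2x_mx_{m'}\le x_m^2+x_{m'}^2$ bound the $\mathbf{r}$ integral of the squared
norm by
\begin{equation}\label{eq:schur}
\sum_mQ_m\left(2\|[\sigma_z,G]\Pi_m\|^2+8\lambda^2\|G\Pi_m\|^2\right).
\end{equation}
The factor $Q_m=\sum_{m'}(v*v)(\mathbf{r}_m-\mathbf{r}_{m'})$, which includes
the term $m'=m$, depends only on the positions.

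Two facts control this sum. First, $y\|G\Pi_m\|^2=-2\,\mathrm{Im}\,g_m$. By
Eq.~(\ref{eq:g}), its integral over $\epsilon_m$ is $2\pi$, so its average over
$\epsilon_m$ is at most $K$. Second, $v*v$ is bounded and integrable, so the
Poisson generating function gives
$\langle e^{sQ_m}\rangle_y\le\exp(Ke^{Ks})$ for $s\ge0$. Choosing
$s=(\ln L)/2K$ shows that, for large $L$, the values $Q_m>L$ contribute at most
$e^{-L\ln L/K}$ to the mean of $Q_m$.

In the first term of Eq.~(\ref{eq:schur}) we replace $Q_m$ by $L$ if $Q_m\le L$.
Otherwise we use $\|[\sigma_z,G]\Pi_m\|\le2\|G\Pi_m\|$. This yields
\begin{equation}
\frac{d\tilde f}{dy}\ge-\frac{K}{R^2}
\left(\frac{L\tilde f}{y}+\lambda^2+e^{-L\ln L/K}\right).
\end{equation}
Take $L=\ell/\sqrt{\ln\ell}$. For small $\lambda$ the last term is below
$\lambda^2$, and $d\tilde f/dy\ge-b\tilde f/y-\lambda^2$, where $b=KL/R^2$ tends
to zero with $\lambda$. We integrate this inequality and use
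Eq.~(\ref{eq:elem}) at $y_0$. For $\lambda^2\le\eta\le y_0$,
\begin{equation}
f\le\Big(\frac{y_0}{\eta}\Big)^{b}\big[\tilde f(y_0)+\lambda^2\big]
\le K\lambda^{2-2\delta/3-2b}\le\lambda^{2-\delta}.
\end{equation}
For $\eta>y_0$, Eq.~(\ref{eq:elem}) suffices. For $\eta<\lambda^2$, we have
$f\le4\eta\nu\le K\lambda^2$. This proves the first bound in
Eq.~(\ref{eq:gauss}).

The same steps apply to $\int dE\,f$, using
$\int dE\,y\|G\Pi_m\|^2=2\pi$ and the second bound in Eq.~(\ref{eq:elem}). The
first inequality of Eq.~(\ref{eq:time}) holds for any level distribution, and it
completes the proof of Eq.~(\ref{eq:gauss}).

%\section{Application to GaAs}
%\label{sec:gaas}

We now evaluate $M$ for randomly placed donors in a neutral bulk sample. The
three-center ISA amplitude of Ref.~\onlinecite{twj} corresponds to
$\mathbf{c}_{mm'}=C\sum_{p\ne m,m'}\mathbf{b}(\mathbf{r}_p)$, where $C$ is the
material constant defined there and
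\begin{equation}
\mathbf{b}(\mathbf{r}_p)=a^2\int d^3r\,
\frac{\nabla u(\mathbf{r}-\mathbf{r}_m)\times
\nabla u(\mathbf{r}-\mathbf{r}_{m'})}{|\mathbf{r}-\mathbf{r}_p|},
\end{equation}
with $u=e^{-r/a}$. That work treated the integral by a saddle-point
approximation, but its mean square can be found exactly. The field $\mathbf{b}$
is azimuthal about the bond and averages to zero. Thus
$M=\frac23C^2\nimp^2I$, with $I=\int d^3r_{m'}\,d^3r_p\,|\mathbf{b}|^2$. For
$a=1$, Parseval's identity in both variables gives
\begin{equation}
I=16\pi^2\int\frac{d^3k\,d^3k'}{(2\pi)^6}\,
\frac{|\mathbf{k}\times\mathbf{k}'|^2}{|\mathbf{k}-\mathbf{k}'|^4}\,
\hat u(k)^2\,\hat u(k')^2 .
\end{equation}
An integration by parts in the cosine of the relative angle replaces the
fraction by $\mathbf{k}\cdot\mathbf{k}'/|\mathbf{k}-\mathbf{k}'|^2$. Moreover,
$\hat u^2$ is the transform of the overlap $O(r)=\pi(1+r+r^2/3)e^{-r}$.
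Returning to real space, we obtain
$I=16\pi^2\int_0^\infty dr\,r\,O'(r)^2=20\pi^4/3$.

The Dresselhaus amplitude in zincblende crystals is
$c^x=-\gamma\,x(y^2-z^2)e^{-r/a}/3a^5r$, with cyclic permutations for the other
components \cite{wel-jal}. The angular average of $x^2(y^2-z^2)^2$ is
$4r^6/105$. For the two mechanisms we therefore have
\begin{align}
M_\mathrm{ISA}&=\frac{40\pi^4}{9}\,C^2a^4\,(\nimp a^3)^2,\label{eq:MISA}\\
M_\mathrm{D}&=\frac{4\pi}{21}\,\frac{\gamma^2}{a^6}\,\nimp a^3 .
\end{align}

In terms of the hopping time
$\tau_\mathrm{c}=\hbar/(V_0\sqrt{14\pi\nimp a^3})$, the estimate of
Ref.~\onlinecite{twj} reads $1/\ts=12M\tau_\mathrm{c}/\hbar^2$. With
Eq.~(\ref{eq:MISA}) its numerical coefficient becomes $7.8\times10^2$, close to
the saddle-point value $8.2\times10^2$. The later semiclassical formula
\cite{wel-jal,wz} is $1/\ts=4M\tau_\mathrm{c}/\hbar^2$, and $M_\mathrm{D}$
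reproduces its coefficient 0.36. The bound (\ref{eq:rate}) has precisely the
latter form, with $\tau_\mathrm{c}$ replaced by $\hbar/2\Gamma$.

For GaAs at the MIT we take $a=100$~\AA, $\nimp a^3=0.02$, $V_0=11$~meV,
$\gamma=27$~eV\AA$^3$, and the value of $C$ implied by the 1200~ns estimate of
Ref.~\onlinecite{twj}. For each mechanism acting alone,
\begin{equation}
\tau_0^\mathrm{D}\simeq38~\mathrm{ns}\,\frac{\Gamma}{1~\mathrm{meV}},\qquad
\tau_0^\mathrm{ISA}\simeq0.7~\mu\mathrm{s}\,\frac{\Gamma}{1~\mathrm{meV}} .
\end{equation}
We do not determine $\Gamma$ for actual samples. For the illustrative value of
1~meV, $\tau_0^\mathrm{D}$ is about three to five times shorter than the
measured lifetimes. Equation (\ref{eq:time}) then keeps $P$ above $1/2$ for
about 11~ns, a hundred times longer than the short-time bound. For any
$\Gamma\ge0.3$~meV, ISA alone cannot produce a band-averaged rate as large as
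$1/(200~\mathrm{ns})$. This supports the conclusion of Ref.~\onlinecite{int}
without an approximate treatment of the dynamics.

%\section{Conclusion}
%\label{sec:conclusion}

We have derived motional narrowing in the impurity band from the exact quantum
evolution. With Lorentzian level fluctuations, the rate obeys an explicit and
optimal bound that is quadratic in the spin-flip amplitudes. It holds at every
density and for every time-reversal-invariant coupling. With Gaussian
fluctuations and two-center couplings, the quadratic bound holds up to an
arbitrarily small loss in the exponent.

These results are lower bounds on the lifetime and do not determine its value.
They weaken as the level fluctuations vanish, so a proof for purely positional
disorder remains open. They also leave out electron-electron interactions, as
well as magnetic and hyperfine fields, which break the Kramers symmetry used in
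Eq.~(\ref{eq:d}).

\end{document}
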